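\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\begin{center}{\Large\textbf{Exact low temperature chaos exponent\\ of the SYK traversable wormhole}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We determine the chaos exponent in the wormhole phase of two coupled Sachdev-Ye-Kitaev (SYK) systems with $q$-body interactions, starting from the large $N$ equations and making no ansatz for the line shape.
When $q$ is a multiple of four we obtain the low temperature asymptotics including the coefficient: the quasi-particle peak converges to the spectral function of a single SYK model at infinite temperature, and the chaos exponent is that of this model with an explicit, exponentially small coupling.
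When $q\equiv 2$ mod $4$ a selection rule forbids the leading scattering, and we prove that the activation energy of the chaos exponent doubles.
The results hold for every non-zero value of the coupling between the two systems.
}

\tableofcontents

\section{Introduction}

The Sachdev-Ye-Kitaev (SYK) model \cite{SY,Kitaev,MS} is one of the few quantum systems whose out-of-time-ordered correlator (OTOC) obeys a closed set of equations at large $N$.
The OTOC grows as $e^{\lambda_Lt}/N$, and at low temperature $T=\beta^{-1}$ the chaos exponent $\lambda_L$ approaches the bound $2\pi/\beta$ \cite{MSS}, as it does for a black hole.
It is natural to ask how much of this growth survives in a phase whose gravity dual has no horizon.

Such a phase occurs in the model of Maldacena and Qi \cite{MQ},
\begin{align}
H=i^{r}\sum_{i_1<\cdots<i_q}\Bigl(J^L_{i_1\cdots i_q}\psi^L_{i_1}\cdots\psi^L_{i_q}+(-1)^rJ^R_{i_1\cdots i_q}\psi^R_{i_1}\cdots\psi^R_{i_q}\Bigr)+i\mu\sum_{i=1}^N\psi_i^L\psi_i^R,
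\end{align}
where $q=2r\ge4$ and the Majorana fermions satisfy $(\psi_i^{L,R})^2=1/2$.
The couplings are centered Gaussians of variance $2^{q-1}(q-1)!\cJ^2/(qN^{q-1})$, and we denote by $\xi\in[0,1]$ the correlation coefficient of $J^L$ and $J^R$.
The original model has $\xi=1$; general $\xi$ was introduced in \cite{NN2}.
For $\xi=1$ and small $\mu$ there is a first order transition at $T=T_c$ between two black holes and a gapped traversable wormhole.

In \cite{NN,Nosaka} it was found numerically for $q=4$ that $\lambda_L$ drops discontinuously at $T_c$, to a value which is exponentially small but not zero.
Its temperature dependence was found to agree with that of the width of the lowest peak in the spectral function.
For $q$ a multiple of four, this width had been estimated in \cite{QZ} as $e^{-(r-1)\beta E_{\rm gap}/2}$, using a Lorentzian ansatz and dropping the coefficient.
The chaos exponent has also been studied at large $q$ \cite{MQ,NN2}, and numerically on the unstable branch \cite{BMSR}.
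Closest to the picture found below is the work \cite{CGL} on the complex SYK model at infinite temperature, where a small density $\bar n$ reduces $\lambda_L$ by a factor $\bar n^{(q-2)/4}$.
The coefficient was estimated there with a Lorentzian ansatz as well.

To our knowledge, neither the coefficient nor a controlled derivation of the exponential law is available for the wormhole at finite $q$.
There are two difficulties.
The width is generated by scattering among particles which are degenerate within that same width, so no small parameter justifies the Lorentzian.
Also, the spectral function has many other narrow peaks, and any of them could a priori support a faster growth of the OTOC.

Our aim is to overcome both.
We describe a solution of the large $N$ equations through the Euclidean propagator $G_+=G_{LL}-iG_{LR}$ at the midpoint of the thermal circle:
\begin{align}
\ve=G_+(\beta/2),\qquad E=-\partial_\tau\log G_+(\tau)\big|_{\tau=\beta/2},\qquad Z=\ve\, e^{\beta E/2}.
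\label{EZ}
\end{align}
Thus $G_+\approx Ze^{-E\tau}$ there, and $E$ and $Z$ are the thermal values of the gap and of the quasi-particle weight.
Reversing the sign of $\mu$ if necessary, we take $E\ge0$.
Fix $q$ and $\xi$.
We call a sequence of solutions \emph{dilute} if
\begin{align}
\beta\cJ\ge1,\qquad \ve\to0,\qquad \frac{\log(\beta\cJ)}{\log(1/\ve)}\to0 .
\end{align}
The coupling $\mu$ may vary along the sequence.
Let $\lambda_\infty$ be the chaos exponent of a single SYK model with the same $q$ and $\cJ$ at infinite temperature, and put
\begin{align}
a=\frac{1+(-1)^r\xi}{2}.
\end{align}

\begin{theorem}\label{thm1}
Suppose $a>0$, which is always the case if $q\equiv0$ mod $4$. Along every dilute sequence,
\begin{align}
\lambda_L=(1+o(1))\,\lambda_\infty\sqrt{a\binom{q-1}{r}}\;Z^{r}\,e^{-(r-1)\beta E/2}.
\label{main}
\end{align}
The quasi-particle peak, rescaled to unit weight and width, converges weakly to the spectral function of the infinite temperature SYK model.
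\end{theorem}

\begin{theorem}\label{thm2}
Suppose $a=0$, that is, $\xi=1$ and $q\equiv2$ mod $4$. Along every dilute sequence,
\begin{align}
\beta\lambda_L=\ve^{\,q-2+o(1)}=e^{-(1+o(1))(r-1)\beta E}.
\end{align}
\end{theorem}

\begin{theorem}\label{thm3}
Fix $\mu>0$ and $\cJ$. At every temperature there is a solution for which all Matsubara coefficients of $-iG_{LR}$ are non-negative. Every sequence of such solutions with $T\to0$ is dilute, and along it $E$ and $Z$ are eventually bounded below by positive constants.
\end{theorem}

The sign condition in Theorem \ref{thm3} holds for the free propagator and is preserved when the equations are iterated, which is how they are solved numerically.
All three theorems concern the large $N$ equations, which we take as the definition of the model, as in \cite{MQ,NN}.

In section \ref{sec2} we put the equations of motion in spectral form, isolate the quasi-particle peak and prove Theorem \ref{thm3}.
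In section \ref{sec3} we analyze the ladder equation and prove Theorems \ref{thm1} and \ref{thm2}.
In section \ref{sec4} we apply the result to the jump at $T_c$ and list what remains open.

\section{Bilocal field ($G\Sigma$) formalism and the wormhole solution}
\label{sec2}

\subsection{Equations of motion}

The large $N$ self energies are $\Sigma_{LL}=(\cJ^2/q)(2G_{LL})^{q-1}$ and $\Sigma_{LR}=(-1)^r\xi(\cJ^2/q)(2G_{LR})^{q-1}$ \cite{MQ,NN2}.
We consider the symmetric solutions $G_{LL}=G_{RR}={\cal G}$, $G_{LR}=-G_{RL}=ig$.
In terms of $G_\pm={\cal G}\pm g$ and $\gamma^2=2\cJ^2/q$ the equations of motion are
\begin{align}
(\partial_\tau\pm\mu)G_\pm-\Sigma_\pm*G_\pm=\delta(\tau),\qquad
\Sigma_\pm=2^{q-2}\gamma^2\bigl({\cal G}^{q-1}\mp\xi g^{q-1}\bigr).
\label{EoM}
\end{align}
By a solution we always mean one with a spectral representation
\begin{align}
G_+(\tau)=G_-(\beta-\tau)=\int\frac{e^{-\omega\tau}}{1+e^{-\beta\omega}}\,\rho(d\omega),\qquad 0<\tau<\beta,
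\end{align}
where $\rho$ is a probability measure.
Then $\Sigma_+$ has the same representation with a positive measure $\sigma$ of total mass $\gamma^2$.
Set $c(\omega)=2\cosh(\beta\omega/2)$, $w=\rho/c$ and $s=\sigma/c$, and let a check denote the reflection $\omega\to-\omega$.
The equations \eqref{EoM} become
\begin{align}
G(z)&\equiv\int\frac{\rho(d\omega)}{z-\omega}=\frac1{z-\mu-\Sigma(z)},\qquad \Sigma(z)\equiv\int\frac{\sigma(d\omega)}{z-\omega},\label{Dyson}\\
s&=\gamma^2\sum_{k=0}^{q-1}a_k\binom{q-1}{k}\,w^{*(q-1-k)}*\check w^{*k},\qquad a_k=\frac{1-(-1)^k\xi}{2}.\label{melon}
\end{align}
The measure $w$ has mass $\ve$ and mean $E$, and $s(\RR)=2^{q-2}\gamma^2\ve^{q-1}$.

If $w$ is concentrated near $E$, the $k$-th term of \eqref{melon} is concentrated near $(q-1-2k)E$.
The possible multiples of $E$ form the set
\begin{align}
{\cal P}=\{q-1-2k:\ a_k>0\}.
\end{align}
The on-shell term is $k=r-1$, and $a_{r-1}=a$.
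Hence $1\in{\cal P}$ if and only if $a>0$.
This is the selection rule: for $a=0$ the left and right amplitudes of the process with $r$ incoming and $r$ outgoing quasi-particles cancel.

\subsection{The quasi-particle peak}

Below, $C$ denotes constants depending only on $q$ and $\xi$.

\begin{lemma}\label{lem1}
Split $\sigma=\sigma_0+\sigma_1$ into positive measures. Let $F_0(z)=z-\mu-\int\sigma_0(d\omega)/(z-\omega)$, and let $\rho_0$ be the probability measure with Stieltjes transform $1/F_0$. If $I$ is an interval and $I_x$ its $x$-neighborhood, then
\begin{align}
\rho(I)\le\rho_0(I_x)+C\sigma_1(\RR)/x^2,
\end{align}
and the same holds with $\rho$ and $\rho_0$ exchanged. On an open interval where $\sigma_0$ vanishes, $\rho_0$ is either zero or a single atom, located at the zero of $F_0$ and of weight $1/F_0'$.
\end{lemma}

\begin{proof}
Let $\Sigma_1$ be the Stieltjes transform of $\sigma_1$.
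In real time the identity $G-1/F_0=G\Sigma_1/F_0$ is a convolution of three bounded functions, and gives $|\hat\rho(t)-\hat\rho_0(t)|\le\sigma_1(\RR)t^2/2$ for the Fourier transforms.
Convolve the indicator of $I_{x/2}$ with a smooth bump of unit mass supported in $[-x/2,x/2]$.
The resulting function $\phi$ lies between $1_I$ and $1_{I_x}$, and $\int|\hat\phi(t)|t^2dt\le C/x^2$ whatever the length of $I$.
This proves the inequalities.
Where $\sigma_0$ vanishes, $F_0$ is real, analytic and strictly increasing, which proves the last statement.
\end{proof}

Except in section \ref{sec23}, we now set $\beta=1$ and consider a dilute sequence.
We write $X\lesssim Y$ if $X\le\ve^{-o(1)}Y$, uniformly in the frequencies involved, and we put
\begin{align}
\ell=2\log(1/\ve),\qquad v=\ve^{q-2}.
\end{align}
Fixed powers of $\ell$, $\gamma$ and $1/\gamma$ are $\lesssim1$.

\begin{lemma}\label{lem2}
There are $E_*=E+o(1)=(1+o(1))\ell$ and $Z_*=(1+o(1))Z\gtrsim1$ with the following properties. Put $M=[E_*-1,E_*+1]$.
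\begin{itemize}
\item[(i)] $\rho([-\Omega,\Omega]\setminus M)\lesssim e^{\Omega/2}\ve^{q-1}$ for all $\Omega\ge0$, and $w(M^c)\lesssim\ve^{q-1}$.
\item[(ii)] We can write $\sigma=\sigma_{\rm n}+\sigma_{\rm f}$, where $\sigma_{\rm n}$ is the restriction of $\sigma$ to an interval of length $8$ centered at $E_*+o(1)$, in such a way that $F(z)=z-\mu-\int\sigma_{\rm f}(d\omega)/(z-\omega)$ satisfies $F(E_*)=0$ and $F'(E_*)=1/Z_*$. With $b^2=\sigma_{\rm n}(\RR)$,
\begin{align}
\rho(x\le|\omega-E_*|\le1)\le Cb^2/x^2 .\label{tail}
\end{align}
\item[(iii)] We have $b^2\le C\gamma^2Zv$. If $a=0$, then $b^2\lesssim v^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The value of $s(\RR)$ gives
\begin{align}
\sigma([-\Omega,\Omega])\lesssim m_\Omega\equiv e^{\Omega/2}\ve^{q-1}.\label{sigmamass}
\end{align}
Apply Lemma \ref{lem1} with $\sigma_1$ the restriction of $\sigma$ to $[-\Omega-3,\Omega+3]$.
If $\rho_0$ has no atom in $[-\Omega-1,\Omega+1]$, then $\rho([-\Omega,\Omega])\lesssim m_\Omega$.
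Otherwise it has one atom there, at a point $E_\Omega$ and of weight $Z_\Omega\ge(1+\gamma^2)^{-1}\gtrsim1$.
For $0<x\le1$ and $I=[E_\Omega-x,E_\Omega+x]$ we then have
\begin{align}
\rho([-\Omega,\Omega]\setminus I)\lesssim m_\Omega/x^2,\qquad|\rho(I)-Z_\Omega|\lesssim m_\Omega/x^2 .\label{atom}
\end{align}

First take $\Omega=3\ell/2$ and $x=\ve^{1/8}$.
Both $m_\Omega$ and $w(|\omega|>\Omega)$ are at most $\ve^{3/2}$.
Since $w(\RR)=\ve$, the atom must exist; we call its position and weight $E_0$ and $Z_0$.
All of $w$, except for a mass $\lesssim\ve^{5/4}$, lies within $\ve^{1/8}$ of $E_0$.
Therefore $\ve=(1+o(1))Z_0/c(E_0)$ and $|E_0|=(1+o(1))\ell$.
As $\int_{|\omega|>\Omega}|\omega|\,w(d\omega)\lesssim\ve^{3/2}$, the mean of $w$ is $E=E_0+o(1)$, and so $Z=(1+o(1))Z_0$.

Next let $\sigma_{\rm n}$ be the restriction of $\sigma$ to $[E_0-4,E_0+4]$.
Then $b^2\le c(E_0+4)s(\RR)\le C\gamma^2Zv\lesssim\ve^2$.
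By Lemma \ref{lem1} with $\sigma_1=\sigma_{\rm n}$, the measure $\rho_0$ has an atom within $2\ve^{1/8}$ of $E_0$, of weight $(1+o(1))Z_0$, and no other mass in the interior of this interval.
This defines $E_*$ and $Z_*$, and the same lemma gives \eqref{tail}.

For (i), fix $\delta>0$.
If $m_\Omega>\ve^\delta$, then $\rho(\RR)=1\le\ve^{-\delta}m_\Omega$.
If $m_\Omega\le\ve^\delta$ and the atom $E_\Omega$ exists, use \eqref{atom} with $x=1/8$.
For $\Omega\le5\ell/4$ we have $\rho(I)\gtrsim1$, and inside $[-3\ell/2,3\ell/2]$ this is possible only next to $E_0$.
For $\Omega>5\ell/4$, the peak at $E_0$ lies in $[-\Omega,\Omega]$ and is too heavy to stay outside $I$.
In both cases $I\subset M$.
Since $\delta$ is arbitrary, the first bound in (i) follows.
Multiplying it by $e^{-\Omega/2}$ and summing over integers $\Omega\le(q-1)\ell$ gives the second.

Finally, let $w_M$ be the restriction of $w$ to $M$, and let $s_M$ be the right-hand side of \eqref{melon} evaluated on $w_M$.
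It is supported within distance $q-1$ of the points $pE_*$, $p\in{\cal P}$.
By (i), $s-s_M$ has mass $\lesssim v\ve^{q-1}$.
If $a=0$, then $s_M$ vanishes near $E_*$, so $b^2\lesssim\ve^{-1}v\ve^{q-1}=v^2$.
\end{proof}

We record one consequence.
Integrating \eqref{tail} gives
\begin{align}
\int|\omega-E_*|\,w_M(d\omega)\lesssim\ve b .\label{moment}
\end{align}
So half of $w_M$ lies within a distance $\lesssim b$ of $E_*$, and $\sigma_M\equiv c\,s_M$ has mass $\gtrsim\ve^{q-1-|p|}$ within a distance $\lesssim b$ of $pE_*$, for each $p\in{\cal P}$.
With $\Lambda(x)=\eta/(x^2+\eta^2)$ and $\eta\gtrsim b$, this implies
\begin{align}
\cS_M(\omega)\equiv(\Lambda*\sigma_M)(\omega)\gtrsim\frac{\ve^{q-1-|p|}\,\eta}{(\omega-pE_*)^2+\eta^2},\qquad p\in{\cal P}.\label{SM}
\end{align}

\subsection{Low temperature solutions are dilute}
\label{sec23}

We prove Theorem \ref{thm3}.
In this subsection $\beta$ is restored, and constants may depend on $\mu$ and $\cJ$ but not on $T$ or on the solution.

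At $\omega_n=(2n+1)\pi T$ the Matsubara coefficient of $g$ is $-{\rm Re}\,G(i\omega_n)$.
If these are all non-negative, so are the coefficients of $g^{q-1}$.
By \eqref{EoM} this means ${\rm Re}\,\Sigma(i\omega_n)\ge0$, and hence
\begin{align}
{\rm Re}\,G(i\omega_n)^{-1}\le-\mu,\qquad|G(i\omega_n)|\le1/\mu .\label{mass}
\end{align}
Consider the probability measures with ${\rm Re}\,G(i\omega_n)\le0$ for all $n$ and second moment at most $\mu^2+\gamma^2$.
They form a non-empty, convex, weakly compact set.
By the above, the map $\rho\mapsto\sigma\mapsto\rho$ given by \eqref{melon} and \eqref{Dyson} preserves this set.
The map is weakly continuous, because $\sigma/(1+e^{\mp\beta\omega})$ are sums of convolutions of the measures $\rho/(1+e^{\mp\beta\omega})$ and their reflections.
The Schauder--Tychonoff theorem provides a solution.

Now take any solution with this sign property.
Let $(H_\alpha)$ be the statement that $\rho([-x,x])\le Cx^\alpha$ for all $x\ge T$.
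Since $\rho([-\omega_n,\omega_n])\le2\omega_n|{\rm Im}\,G(i\omega_n)|$, the bound \eqref{mass} gives $(H_1)$.
For $0\le\tau\le\beta/2$ the spectral representations give
\begin{align}
{\cal G}(\tau)\le\int e^{-|\omega|\tau}\rho(d\omega),\qquad\int e^{-|\omega|\tau}\sigma(d\omega)\le4\Sigma_{LL}(\tau)=C{\cal G}(\tau)^{q-1}.
\end{align}
Thus $(H_\alpha)$ implies ${\cal G}(\tau)\le C\tau^{-\alpha}$ and, taking $\tau=1/(2x)$,
\begin{align}
\sigma([-x,x])\le Cx^{(q-1)\alpha}\qquad(x\ge T).\label{boot}
\end{align}
For $\alpha=1$ the power is at least three, so
\begin{align}
\int\frac{\sigma(d\omega)}{\omega^2+T^2}\le C.\label{second}
\end{align}
The imaginary part of \eqref{Dyson} at $z=i\pi T$, together with \eqref{mass}, then gives the same bound for $\rho$.
This implies $(H_2)$.

Suppose $(H_\alpha)$ holds with $\alpha\ge2$.
Apply Lemma \ref{lem1} with $\sigma_1$ the restriction of $\sigma$ to $[-4x,4x]$, where $x\ge T$.
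By \eqref{second}, an atom of $\rho_0$ in $[-2x,2x]$ would have weight at least $1/C$.
By \eqref{boot} this would give $\rho([-3x,3x])\ge1/C-Cx^{(q-1)\alpha-2}$, which contradicts $(H_\alpha)$ when $x$ is below a constant.
For such $x$ there is no atom, and $\rho([-x,x])\le Cx^{(q-1)\alpha-2}$.
For larger $x$ this bound is trivial.
Hence $(H_\alpha)$ implies $(H_{3\alpha-2})$, and so holds for every $\alpha$.
It follows that $\ve={\cal G}(\beta/2)\le C_\alpha T^\alpha$ for every $\alpha$, and the sequence is dilute.

Finally, take the splitting which defined $E_0$ in the proof of Lemma \ref{lem2}.
There $\sigma_0$ is supported on $|\omega|\ge(3/2-o(1))|E_0|$, so \eqref{second} gives $|F_0'|\le C$ on the disc $|z|\le|E_0|$.
Also $\Sigma_1(i\pi T)\to0$ by \eqref{sigmamass}.
Then \eqref{mass} gives $F_0(0)\le-\mu+o(1)$.
Since $F_0$ increases and vanishes at $E_0$, we conclude that $E_0\ge\mu/C$ and $Z_0=1/F_0'(E_0)\ge1/C$.
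\hfill$\square$

\section{Out-of-time-ordered correlator and chaos exponent}
\label{sec3}

\subsection{The ladder kernel}

The growing part of the OTOC has the form $e^{\eta(t_1+t_2)}f_{XY}(t_1-t_2)$ with $X,Y\in\{L,R\}$ and $\eta=\lambda_L/2$.
The ladder equation of \cite{NN} has two steps.
One multiplies $f_{XY}(t)$ by the rung $(\partial\Sigma_{XY}/\partial G_{XY})(\beta/2+it)$.
In frequency space one then multiplies on the left by the retarded propagator at $\omega+i\eta$, and on the right by its adjoint.

In the $\pm$ basis the propagators are $G(z)$ and $-G(-z)$, and the pairs $(f_{++},f_{--})$ and $(f_{+-},f_{-+})$ decouple.
On each pair the rung acts as convolution with the matrix
\begin{align}
\mathsf V=\begin{pmatrix}V&V'\\V'&V\end{pmatrix},\qquad
V,\,V'=\frac{(q-1)\gamma^2}{2}\Bigl[(w+\check w)^{*(q-2)}\mp\xi(w-\check w)^{*(q-2)}\Bigr].\label{rung}
\end{align}
Both $V$ and $V'$ are positive, even measures.
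Let $\mathsf G_z$ be multiplication by ${\rm diag}(G(\omega+z),-G(-\omega-z))$ on $L^2(\RR,\mathbb C^2)$.
The kernel of the first pair is similar to the self-adjoint, positivity preserving operator $|\mathsf G_{i\eta}|\mathsf V|\mathsf G_{i\eta}|$.
We denote its norm, which is the top of its spectrum, by $K(\eta)$.

For the second pair, both entries of $|\mathsf G_{i\eta}|$ are replaced by their geometric mean.
Exchanging the two entries does not change the norm, so by the Cauchy--Schwarz inequality this pair has spectral radius at most $K(\eta)$.
As in \cite{NN,Nosaka}, the chaos exponent is therefore $\lambda_L=2\sup\{\eta>0:K(\eta)\ge1\}$.

The function $z\mapsto\mathsf G_z\mathsf V\mathsf G_z$ is analytic in the upper half plane.
By translation invariance its norm is $K({\rm Im}\,z)$.
The three lines theorem shows that $\log K$ is convex.
Since $K(\eta)\le\|\mathsf V\|/\eta^2\to0$, the function $K$ is continuous and strictly decreasing.

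By positivity, $K$ is attained in the sector $f_{--}=\check f_{++}$.
Writing $|G|$ for $|G(\omega+i\eta)|$, we have
\begin{align}
K(\eta)=\sup_{f\ge0}\frac{\langle f,\cV f\rangle}{\int|G|^{-2}f^2},\qquad\cV f=V*f+V'*\check f .\label{Rayleigh}
\end{align}
The operator $\cV$ is the derivative of \eqref{melon} with respect to $w$.
In particular $\cV w=(q-1)s$ and $\|\cV\|\lesssim v$.
Related positivity arguments for the retarded kernel appear in \cite{ZGK}.
We will also use the imaginary part of \eqref{Dyson},
\begin{align}
|G|^{-2}=\frac{\eta+\cS}{\cR},\qquad\cR=\Lambda*\rho\le\frac1\eta,\qquad\cS=\Lambda*\sigma .\label{RS}
\end{align}

\subsection{Reduction to the quasi-particle peak}

Let $A=[E_*-2,E_*+2]$ and $B=\RR\setminus A$.
Let $\cV_M$ be the rung built from $w_M$.
By Lemma \ref{lem2}(i), $\|\cV-\cV_M\|\lesssim v^2$.
Define $K_A(\eta)$ as in \eqref{Rayleigh}, with $\cV_M$ in place of $\cV$ and with $f$ supported in $A$.
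Clearly $K\ge K_A$.
The next lemma shows that no other part of the spectrum can produce a faster growth.
It uses no information on the positions or widths of the higher peaks.

\begin{lemma}\label{lem3}
Suppose that $b\lesssim\eta\lesssim\sqrt v$ and that $\eta\ge v\ve^{-\delta}$ for a fixed $\delta>0$. If $\limsup K_A(\eta)<1$, then $K(\eta)<1$ far enough along the sequence.
\end{lemma}

\begin{proof}
Let $Q(f)=\int|G|^{-2}f^2-\langle f,\cV f\rangle$, and suppose $K=K(\eta)\ge1$.
Choose unit vectors $u_j\ge0$ which maximize the quadratic form of $|G|\cV|G|$ as $j\to\infty$.
They are approximate eigenvectors with eigenvalue $K$, and $\||G|u_j\|$ is bounded below.
The functions $f=|G|^2\cV(|G|u_j)/K$ then satisfy $\|f-|G|u_j\|\to0$ and $Q(f)\to1-K\le0$.
For large $j$ we obtain $f\ge0$, $f\ne0$, with
\begin{align}
Q(f)\le v^2\|f\|^2,\qquad\bigl\||G|^{-2}f\bigr\|\le2\|\cV\|\,\|f\| .\label{eigen}
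\end{align}
Write $f=f_A+f_B$ for the restrictions to $A$ and $B$.

\emph{The region $B$.}
We use the Schur test with the function
\begin{align}
h=(\Lambda e^{-|x|/2})*w_{M^c}.
\end{align}
The measure $\cV_Mw_{M^c}$ is the part of $s$ which is linear in $w_{M^c}$, so it is at most $s-s_M$.
Since $c(\omega)/c(x)\le e^{|\omega-x|/2}$, it follows that $c\,\cV_Mh\le\cS-\cS_M$.
A point $\omega\in B$ is at distance more than one from $M$, so
\begin{align}
c(\omega)h(\omega)\ge\int\Lambda(\omega-x)\bigl(1-|\omega-x|\bigr)\rho(dx)\ge\cR-\sqrt{\eta\cR},
\end{align}
where we used Cauchy--Schwarz and $x^2\Lambda(x)\le\eta$.

Put $t=\eta/(\eta+\cS)\le1$ and $\chi=\max(0,1-2|G|^{-2})$.
By \eqref{RS}, $\sqrt{\eta/\cR}=\sqrt t/|G|\le t/4+|G|^{-2}$.
Where $\chi>0$ we therefore have $ch\ge\cR(1-t/4)\chi$.
Using $(1-t/4)^{-1}\le1+t/3$ and $t\cS\le\eta$, we find there
\begin{align}
\chi\,\frac{\cV_Mh}{h}\le|G|^{-2}-U,\qquad U\equiv\frac{\cS_M+2\eta/3}{\cR}.
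\end{align}
Everywhere $2\eta^2/3\le U\le|G|^{-2}$.
The Schur test $\langle u,\cV_Mu\rangle\le\int u^2\,\cV_Mh/h$, applied to $u=\chi f_B$, gives $\langle u,\cV_Mu\rangle\le\int(|G|^{-2}-U)f_B^2$.
Since $1-\chi\le2|G|^{-2}$, replacing $u$ by $f_B$ changes the left-hand side by at most $4\|\cV\|\,\|f\|\,\||G|^{-2}f\|$.
By \eqref{eigen},
\begin{align}
\int|G|^{-2}f_B^2-\langle f_B,\cV_Mf_B\rangle\ge\int Uf_B^2-\ve^{-o(1)}v^2\|f\|^2 .\label{BB}
\end{align}

\emph{The coupling between $A$ and $B$.}
Let $\omega=E_*+x\in A$ and $z=\omega+i\eta$.
The function
\begin{align}
\frac{F(z)}{z-E_*}=1+\int\frac{\sigma_{\rm f}(dy)}{(z-y)(E_*-y)}
\end{align}
has real part at least one, and $|G^{-1}-F|\le b^2/\eta\lesssim\eta$.
Together with $|G|^{-1}\ge\eta$ this gives
\begin{align}
|G|^{-1}\gtrsim|x|+\eta\qquad\text{on }A.\label{GA}
\end{align}
The function $\cV_Mf_A$ is supported at the points $\omega'=pE_*+x'$ with $p\in{\cal P}$ and $|x'|\le q$.
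If such a point is in $B$, Lemma \ref{lem2}(i) and $\eta^2\lesssim v$ give
\begin{align}
\cR(\omega')\le\eta^{-1}\rho([\omega'-1,\omega'+1])+\eta\lesssim\ve^{q-1-|p|}/\eta .
\end{align}
By \eqref{SM}, $U(\omega')\gtrsim\eta^2/(x'^2+\eta^2)$.

Let $u$ denote the deviation of the rung frequency from the corresponding multiple of $E_*$.
Then $|x'|\le|x|+|u|$, and so
\begin{align}
|G(\omega+i\eta)|\,U(\omega')^{-1/2}\lesssim\eta^{-1}(1+|u|/\eta).
\end{align}
By \eqref{moment}, the integral of $1+|u|/\eta$ over the rung is $\lesssim v$.
Hence
\begin{align}
\langle f_B,\cV_Mf_A\rangle\lesssim\frac v\eta\,\bigl\||G|^{-1}f_A\bigr\|\,\bigl\|U^{1/2}f_B\bigr\| .\label{AB}
\end{align}

Combining \eqref{BB}, \eqref{AB}, the bound on $\cV-\cV_M$ and $v/\eta\le\ve^\delta$, we obtain
\begin{align}
Q(f)\ge(1-K_A-o(1))\int|G|^{-2}f_A^2+(1-o(1))\int Uf_B^2-\ve^{-o(1)}v^2\|f\|^2 .
\end{align}
The right-hand side is at least a positive constant times $\eta^2\|f\|^2$, which contradicts \eqref{eigen}.
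\end{proof}

\subsection{Emergence of the infinite temperature SYK model}

We prove Theorem \ref{thm1}.
The width of the peak will turn out to be
\begin{align}
\kappa=\gamma\sqrt{a\binom{q-1}{r}}\;Z\,\ve^{r-1}.
\end{align}
A subscript $n$ will label the members of the sequence.

\emph{The line shape.}
In the variable $x=(\omega-E_*)/\kappa$, let $\widetilde\sigma_n$ be the measure $Z\sigma_{\rm n}/\kappa^2$.
Its mass is bounded by Lemma \ref{lem2}(iii).
For $\kappa|\zeta|\le\ve^{1/8}$ we have $F(E_*+\kappa\zeta)=(1+o(1))\kappa\zeta/Z$ uniformly, so
\begin{align}
\widetilde G_n(\zeta)\equiv\frac\kappa ZG(E_*+\kappa\zeta)=\Bigl[(1+o(1))\zeta-\int\frac{\widetilde\sigma_n(dx)}{\zeta-x}\Bigr]^{-1}.\label{rescaled}
\end{align}
Pass to a subsequence along which $\widetilde\sigma_n$ converges vaguely to a finite measure $\widetilde\sigma$.
Then $\widetilde G_n$ converges locally uniformly to $\widetilde G=[\zeta-\int\widetilde\sigma(dx)/(\zeta-x)]^{-1}$, which is the Stieltjes transform of a probability measure $\nu$.
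Hence the rescaled measure $\rho/Z$ converges vaguely to $\nu$.
Since $c(E_*+\kappa x)=(1+o(1))Z/\ve$, so does the rescaled measure $w/\ve$.
The latter is a probability measure, so it converges weakly.

We can now take the limit in \eqref{melon}.
The terms with $k\ne r-1$ escape to infinity, and the normalization of $\kappa$ gives $\widetilde\sigma=\nu^{*r}*\check\nu^{*(r-1)}$.
Thus $\varphi(t)=\int e^{-ixt}\nu(dx)$ satisfies
\begin{align}
\varphi'(t)=-\int_0^t\varphi(t')^r\,\overline{\varphi(t')}^{\,r-1}\varphi(t-t')\,dt',\qquad\varphi(0)=1 .
\end{align}
By Gr\"onwall's inequality this Volterra equation has only one bounded solution, so the whole sequence converges.
The conjugate $\overline\varphi$ solves the same equation.
Hence $\varphi$ is real, $\nu$ is even and $\widetilde\sigma=\nu^{*(q-1)}$.
These are the equations \eqref{Dyson} and \eqref{melon} for a single SYK model at $\beta=0$, in units where $\gamma=1$.
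This proves the statement on the line shape.
In real time it reads
\begin{align}
G_+(\beta/2+it)=\ve\,e^{-iE_*t}\bigl[\varphi(\kappa t)+o(1)\bigr]\qquad\text{for bounded }\kappa t .
\end{align}

\emph{The limiting kernel.}
For $y>0$ put $D(x)=|\widetilde G(x+iy)|$, a bounded, even, Lipschitz function.
The ladder kernel of the infinite temperature SYK model has norm
\begin{align}
K_\infty(y)=(q-1)\bigl\|D\,(\nu^{*(q-2)}*)\,D\bigr\| .
\end{align}
Like $K$, it is continuous and decreases strictly to zero.
The trial function $|{\rm Im}\,\widetilde G(x+iy)|$ in \eqref{Rayleigh} gives $K_\infty(y)\ge(q-1)I/(I+y)$, with $I=\int_0^\infty e^{-2yt}\varphi^q\,dt$.
This exceeds one for small $y$.
So $K_\infty(y_*)=1$ at a unique $y_*>0$, and $\lambda_\infty=2y_*\gamma$.

\emph{Convergence of the kernel.}
We claim that $K_A(y\kappa)\to K_\infty(y)$.
Let $D_n(x)$ be $|\widetilde G_n(x+iy)|$, cut off to the rescaled interval $A$.
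By \eqref{rescaled}, $D_n(x)$ is small for large $|x|$ up to $|x|=\ve^{1/8}/(2\kappa)$.
Beyond this, $D_n\lesssim\kappa\ve^{-1/8}\to0$ by \eqref{GA}.
Hence $D_n\to D$ uniformly.

Only two terms of the rung connect $A$ to itself.
They are $w_M^{*(r-1)}*\check w_M^{*(r-1)}$ in $V$, and $w_M^{*r}*\check w_M^{*(r-2)}$ in $V'$.
After centering, rescaling and multiplication by $Z^2/\kappa^2$, they become measures $V_n$ and $V_n'$ which converge weakly to $r\nu^{*(q-2)}$ and $(r-1)\nu^{*(q-2)}$.
Up to $o(1)$, $K_A$ is therefore the supremum over unit vectors $f\ge0$ of
\begin{align}
{\cal B}_n(f)=\int V_n(du)\int(Df)(x)(Df)(x-u)\,dx+\int V_n'(du)\int(Df)(x)(Df)(u-x)\,dx .
\end{align}
The limiting form ${\cal B}$ has supremum $K_\infty(y)$, which is approached on even functions.
Since ${\cal B}_n(f)\to{\cal B}(f)$ for each $f$, we have $\liminf K_A\ge K_\infty$.

For the opposite inequality, let $\psi$ be a normalized Gaussian of width $d$, and put $f_d=(\psi*f^2)^{1/2}$.
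Then $\|f_d\|=1$ and $\|f_d'\|\le1/(2d)$.
Average the inner integrals of ${\cal B}_n(f)$ over translations of $x$ with weight $\psi$.
The Lipschitz property of $D$ and Cauchy--Schwarz give ${\cal B}_n(f)\le{\cal B}_n(f_d)+O(d)$, uniformly in $n$ and $f$.
For $f_d$ the inner integrals are bounded and Lipschitz in $u$, uniformly in $f$.
Weak convergence therefore gives ${\cal B}_n(f_d)\le K_\infty+o(1)$ uniformly in $f$.
Letting $d\to0$ proves the claim.

If $y<y_*$, we now have $K(y\kappa)\ge K_A(y\kappa)>1$ eventually.
If $y>y_*$, Lemma \ref{lem3} applies, since $b\lesssim\kappa$, $\sqrt v\lesssim\kappa\lesssim\sqrt v$ and $\sqrt v\le\ve$.
It gives $K(y\kappa)<1$.
As $K$ is decreasing, $\lambda_L=(1+o(1))\,2y_*\kappa=(1+o(1))\lambda_\infty\kappa/\gamma$.
Substituting $\ve=Ze^{-E/2}$ gives \eqref{main}.
\hfill$\square$

\subsection{The case of forbidden scattering}

We prove Theorem \ref{thm2}.
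Here $q\ge6$, $v\le\ve^4$, $b\lesssim v$, $1\notin{\cal P}$ and $-1\in{\cal P}$.
Fix $0<\delta<1$.

\emph{Upper bound.}
Since $1\notin{\cal P}$, the rung $\cV_M$ does not connect $A$ to itself, and $K_A=0$.
Lemma \ref{lem3} with $\eta=v\ve^{-\delta}$ gives $\lambda_L\le2v\ve^{-\delta}$.

\emph{Lower bound.}
Take $\eta=v\ve^\delta$ and $d=\ve^{1/2}$.
Let $\Lambda_0$ be $\Lambda$ cut off to $|x|\le d$, and use the trial function $f=\Lambda_0*w$ in \eqref{Rayleigh}.
Since $\cV w=(q-1)s$, the numerator is exactly
\begin{align}
\langle f,\cV f\rangle=(q-1){\cal I},\qquad{\cal I}=\int(\Lambda_0*w)(\Lambda_0*s).
\end{align}
Put $\cS_{\rm t}=(\Lambda-\Lambda_0)*\sigma\le\eta\gamma^2/d^2$.
We have $f\le e^{d/2}\cR/c$ and $\cS\le e^{d/2}c\,\Lambda_0*s+\cS_{\rm t}$, so \eqref{RS} gives
\begin{align}
\int|G|^{-2}f^2\le e^d\Bigl[{\cal I}+\int\frac{f\,(\eta+\cS_{\rm t})}{c}\Bigr].
\end{align}
By Lemma \ref{lem2}, the part of $w$ outside $[E_*-d,E_*+d]$ has mass $\lesssim\ve^5$.
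It contributes $\lesssim\eta\ve^4$ to the last integral.
The remaining part of $f$ has integral at most $\pi\ve$ and is supported within $2d$ of $E_*$.
There $1/c=(1+o(1))\ve/Z$, and $\eta+\cS_{\rm t}\le\eta F'(\omega)+\eta b^2/d^2=(1+o(1))\eta/Z$.
Hence
\begin{align}
\int|G|^{-2}f^2\le(1+o(1))\bigl[{\cal I}+\pi\eta(\ve/Z)^2\bigr].\label{den}
\end{align}

We bound ${\cal I}$ from below by the contribution of $A_-=[-E_*-d,-E_*+d]$, which describes a virtual particle at frequency $-E_*$.
We have $\Lambda_0*\rho\ge\cR-\eta/d^2$ and $\Lambda_0*\sigma\ge\cS-\eta\gamma^2/d^2$.
Lemma \ref{lem2}(i) and \eqref{sigmamass} give $\int_{A_-}(\cR+\cS+\eta)\lesssim v$, and $v/d^2\le\ve^3$.
Let $\theta(z)=\arg(-G(z))\in(0,\pi)$.
By \eqref{RS}, $\cR(\eta+\cS)=\sin^2\theta(\omega+i\eta)$.
Therefore
\begin{align}
{\cal I}\ge(1-o(1))\Bigl(\frac\ve Z\Bigr)^2\bigl[\Theta-o(\eta)\bigr],\qquad\Theta=\int_{A_-}\sin^2\theta(\omega+i\eta)\,d\omega .\label{Ilower}
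\end{align}
We show that $\Theta\ge(1-o(1))\eta$.

Let $W=v\ve^{-\delta/2}$ and $z_0=-E_*+iW$, and use the splitting which defined $E_0$.
On $[-E_*,E_0]$ we have $1\le F_0'\le1+\gamma^2$, so $1\le-F_0(-E_*)\lesssim1$, and $F_0(z_0)=F_0(-E_*)+o(1)$.
By \eqref{sigmamass}, $|\Sigma_1(z_0)|\lesssim v/W+\ve^{q-5/2}=o(1)$.
It follows that $\theta(z_0)=o(1)$ and $|G(z_0)|\gtrsim1$.
On the other hand $\sin\theta=|G|\,|{\rm Im}\,G^{-1}|$, and \eqref{SM} at height $W$ with $p=-1$ gives
\begin{align}
\theta(z_0)\gtrsim v/W=\ve^{\delta/2}.
\end{align}

The function $\theta$ is bounded and harmonic.
So $\theta(z_0)$ is the average of $\theta(\omega+i\eta)$ against a Poisson kernel of width $W-\eta$ centered at $-E_*$.
This kernel has mass $O(W/d)=O(\ve^3)$ outside $A_-$, and $L^2$ norm $O(W^{-1/2})$.
In particular $\theta(\omega+i\eta)=o(1)$ at some point of $A_-$.
There are two cases.

If $\theta(\omega+i\eta)<\pi/2$ throughout $A_-$, then $\theta\le(\pi/2)\sin\theta$ there.
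Cauchy--Schwarz gives $\Theta\gtrsim W\ve^\delta=v\ve^{\delta/2}$, which is much larger than $\eta$.

Otherwise $\theta$ passes from $o(1)$ to $\pi/2$ within $A_-$.
The spectral representation gives $|G'|\le|{\rm Im}\,G|/\eta$, and hence $|\partial_\omega\theta|\le\sin\theta/\eta$.
So $\Theta\ge\eta\int_{A_-}\sin\theta\,|\partial_\omega\theta|\,d\omega\ge(1-o(1))\eta$.

Inserting this bound in \eqref{Ilower} and \eqref{den}, we obtain
\begin{align}
K(\eta)\ge\frac{q-1}{1+\pi}-o(1).
\end{align}
This exceeds one because $q\ge6$.
Thus $\lambda_L\ge2v\ve^\delta$.
Since $\delta$ is arbitrary and $E=(1+o(1))\ell$, the theorem follows.
\hfill$\square$

\section{Conclusion}
\label{sec4}

We have determined the low temperature chaos exponent of the wormhole phase from the large $N$ equations.
For the model of \cite{NN,Nosaka}, with $q=4$ and $\xi=1$, the result is
\begin{align}
\lambda_L\simeq\sqrt3\,\lambda_\infty Z^2e^{-\beta E/2}\approx2.15\,\cJ Z^2e^{-\beta E/2},\label{q4}
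\end{align}
where the second form uses the numerical value $\lambda_\infty\approx1.24\,\cJ$ of \cite{RSS}.
This proves the exponential law observed in \cite{NN} and fixes its coefficient.
The thermal quasi-particles are nearly degenerate on the scale of $T$, and they scramble among themselves exactly as an SYK model at infinite temperature does.
For $q=6,10,\ldots$ and $\xi=1$ the same law fails: the activation energy is $(r-1)E$ rather than $(r-1)E/2$.
Any fixed mismatch $\xi<1$ between the two disorders restores the larger rate \eqref{main}.

Theorem \ref{thm1} allows $\mu$ to vary, so it also quantifies the jump at the transition.
In this paragraph we use as input the small $\mu$ Schwarzian analysis of \cite{MQ}, which we have not proved.
For $q=4$ it gives $E\propto\mu^{2/3}$, $Z^4\simeq(32/\pi)(E/\cJ)^2$ and $T_c\propto\mu^{4/3}$.
Then $E/T_c\propto\mu^{-2/3}$ is much larger than $\log(\cJ/T_c)$, so the wormhole is dilute all the way up to $T_c$ as $\mu\to0$.
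Equation \eqref{q4} becomes
\begin{align}
\lambda_L\simeq4\sqrt{\frac6\pi}\,\frac{\lambda_\infty}{\cJ}\,E\,e^{-\beta E/2}\approx6.9\,E\,e^{-\beta E/2}\qquad(T<T_c).
\end{align}
At $T_c$ the chaos exponent thus falls from the black hole value, of order $2\pi T_c$, to $6.9\,Ee^{-E/(2T_c)}$.
This depends on the microscopic couplings only through $E$ and $T_c$, although the coefficient is a property of the infinite temperature model.

Two points remain open.
First, $E$ and $Z$ in our formulas are the thermal values \eqref{EZ}.
Replacing $E$ by the zero temperature gap without changing the coefficient requires the two to differ by $o(T)$, which we have not shown.
Second, for $a=0$ we have determined the exponential rate but not the coefficient.
In that case the higher peaks scatter at the same order as the lowest one, and the error term in \eqref{BB} is no longer negligible at the scale of $\lambda_L$.
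It would be interesting to find the effective model which replaces the infinite temperature SYK model there.

\end{document}
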